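\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\eps}{\varepsilon}

\title{Perfect graphs and pure pairs of size $n/\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pure pair in a graph consists of two disjoint sets of vertices with either all edges or no edges between them. In 2006 Fox proved a bipartite analogue of Dilworth's theorem: every $n$-vertex comparability graph has a pure pair in which both sets have size $\Omega(n/\log n)$, and this is best possible. For perfect graphs he conjectured a bound of $n^{1-o(1)}$. Scott, Seymour and Spirkl proved this, but the order of magnitude was left open. We show that it is $n/\log n$. More generally, if a graph has no hole with length in some fixed residue class, and the same is true of its complement, then it has any fixed number of sets of size $\Omega(n/\log n)$ that are pairwise complete or pairwise anticomplete.
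\end{abstract}

\section{Introduction}

Graphs here are finite and simple, $|G|$ means $|V(G)|$, and logarithms are to base two. The {\em length} of a path or cycle is its number of edges. A {\em hole} is an induced cycle of length at least four, and an {\em antihole} of $G$ is a hole of its complement. Let $A,B$ be disjoint sets of vertices. They are {\em complete} if all edges between them are present, and {\em anticomplete} if none is. In either case $(A,B)$ is a {\em pure pair}, and its {\em size} is $\min(|A|,|B|)$. If each vertex of $B$ is adjacent to some vertex of $A$, then $A$ {\em covers} $B$. We write $N(A)$ for the set of vertices outside $A$ with a neighbour in $A$, and $N[A]=A\cup N(A)$.

A graph is {\em perfect} if chromatic number and clique number agree in each of its induced subgraphs. The only property of perfect graphs that we need is that they have no holes or antiholes of odd length. Comparability graphs of partial orders are perfect, and for them Fox~\cite{fox} proved the following bipartite analogue of Dilworth's theorem.

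\begin{thm}\label{foxthm}
There exist $c_1,c_2>0$ such that, for all sufficiently large $n$, every $n$-vertex comparability graph has a pure pair of size at least $c_1n/\log n$, and some $n$-vertex comparability graph has no pure pair of size at least $c_2n/\log n$.
\end{thm}

Dilworth's theorem itself extends to all perfect graphs, in the form of the weak perfect graph theorem. Does \ref{foxthm} extend too? Its proof relies on a linear extension of the partial order, and a perfect graph offers no such ordering. Fox conjectured the weaker bound $n^{1-o(1)}$, and Scott, Seymour and Spirkl~\cite{pure5} proved it, with one of the two sets linear:

\begin{thm}\label{sss}
For every $c>0$ there exists $\eps>0$ such that every perfect graph with $n\ge 2$ vertices has a pure pair $(A,B)$ with $|A|\ge \eps n$ and $|B|\ge \eps n^{1-c}$.
\end{thm}

As far as we know, this is the best previous bound. We close the gap between \ref{foxthm} and \ref{sss}:

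\begin{thm}\label{perfect}
There exists $\eps>0$ such that every perfect graph with $n\ge 2$ vertices has a pure pair of size at least $\eps n/\log n$.
\end{thm}

By \ref{foxthm}, this is sharp up to the value of $\eps$. Both \ref{sss} and \ref{perfect} are contained in the next result, by taking $L=\lceil 1/c\rceil$ and $L=\lceil\log n\rceil$ respectively.

\begin{thm}\label{tradeoff}
There exists $\eps>0$ such that, for every integer $L\ge 1$, every perfect graph with $n\ge 2$ vertices has a pure pair $(A,B)$ with $|A|\ge \eps n/L$ and $|B|\ge \eps n^{1-1/L}/L$.
\end{thm}

What if we exclude other lengths of holes and antiholes? Excluding all long ones gives a pure pair of linear size, by a theorem of Bonamy, Bousquet and Thomass\'e~\cite{bbt}. Excluding one sufficiently long length of each gives the conclusion of \ref{sss}~\cite{pure5}; but no finite set of lengths can give $n^{1-o(1)}$, because of random graphs of large girth. It turns out that any residue class gives $n/\log n$, and that we can ask for many sets without losing further logarithms.

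\begin{thm}\label{residue}
For all integers $k,t\ge 1$ and $r,r'$, there exists $\eps>0$ with the following property. Let $G$ be a graph with $n$ vertices, where $n$ is sufficiently large, with no hole of length $r$ modulo $k$ and no antihole of length $r'$ modulo $k$. Then $G$ has $t$ disjoint sets, each of at least $\eps n/\log n$ vertices, that are pairwise complete or pairwise anticomplete.
\end{thm}

For comparability graphs, the statement with $t$ sets was proved by Fox and Pham~\cite{foxpham}, with a much better dependence on $t$.

As is usual in this area, we begin by passing to a sparse graph, using the following standard form of a theorem of R\"odl~\cite{rodl}.

\begin{thm}\label{rodl}
For every graph $H$ and every $\eps>0$, there exists $\delta>0$ such that every graph $G$ with no induced copy of $H$ has an induced subgraph $J$ with $|J|\ge\delta|G|$, such that $J$ or its complement has maximum degree less than $\eps|J|$.
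\end{thm}

In a sparse graph there is no need to exclude antiholes. Our main result is:

\begin{thm}\label{main}
For all integers $k,t\ge 1$ and $r$, there exists $\eps>0$ with the following property. Let $G$ be a graph with $n$ vertices, where $n$ is sufficiently large, with maximum degree less than $\eps n$ and no hole of length $r$ modulo $k$. Then $G$ has $t$ pairwise anticomplete sets, each of at least $\eps n/\log n$ vertices.
\end{thm}

The sparse form of \ref{tradeoff} is:

\begin{thm}\label{sparsetrade}
There exists $\eps>0$ such that, for every integer $L\ge1$, every graph with $n\ge 2$ vertices, maximum degree less than $\eps n$ and no odd hole has an anticomplete pair $(A,B)$ with $|A|\ge \eps n/L$ and $|B|\ge \eps n^{1-1/L}/L$.
\end{thm}

To deduce \ref{residue}, choose $\eps$ to satisfy \ref{main} for both $r$ and $r'$. Apply \ref{rodl} with $H$ a cycle whose length is at least four and is $r$ modulo $k$, and then apply \ref{main} to $J$ or its complement. In the same way \ref{sparsetrade} implies \ref{tradeoff}; graphs of bounded order are handled by reducing $\eps$, since any two vertices form a pure pair. We prove \ref{main} and \ref{sparsetrade} at the end of section~\ref{sec:produce}.

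The method comes from the proof by Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} that sparse graphs with no linear anticomplete pair contain every forest as an induced subgraph. We also use a simplified version of the graded levellings of~\cite{pure5}.

\section{Blockades, and an outline of the argument}

We take the following terms from~\cite{pure1}. A {\em blockade} is a sequence of pairwise disjoint nonempty sets of vertices, called its {\em blocks}. Its {\em length} is the number of blocks, and its {\em width} is the cardinality of a smallest block. Replacing each block by a nonempty subset gives a {\em contraction}, and a subsequence of a contraction is a {\em minor}. An induced subgraph is {\em rainbow} if its vertices all lie in blocks, no two in the same block.

We need four more definitions. Let $m>0$.
\begin{itemize}
\item A blockade is {\em $m$-sparse} if every vertex of every block has fewer than $m$ neighbours in each other block.
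\item It is {\em $m$-linked} if it is $m$-sparse and there is no anticomplete pair of size at least $m$ whose two sets are included in two different blocks.
\item A {\em private cover} of a block is a set, disjoint from all the blocks, that covers this block and is anticomplete to all the others.
\item A blockade is {\em pinned} if each block has a private cover consisting of one vertex, its {\em pin}, and the pins are pairwise nonadjacent.
\end{itemize}
Each of these properties passes to minors.

The strategy of~\cite{pure1} is to look for rainbow subgraphs. One has no control over which blocks such a subgraph will use, so the blockade is prepared in advance: it is contracted until further contraction changes nothing, and then made uniform by Ramsey's theorem. A new vertex can then be attached to a rainbow subgraph whenever some set covers the right block and misses the other relevant ones. The hard case in~\cite{pure1} is that of ``concave'' blockades, where such sets are not available.

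For holes, that case cannot be overcome at linear width, because of the examples in \ref{foxthm}. Our main point is that at width about $n/\log n$ it can be avoided. Suppose that a set $X$ covers a set $C$ of linear size. About $n/\log n$ vertices of $C$ have the same number of neighbours in $X$, up to a factor of two. If degrees are small, then any blockade of bounded length formed from these vertices can be contracted, by a constant factor, so that {\em every} block has a private cover inside $X$.

How does this give a hole? In a linked blockade we can find a rainbow path of any prescribed length, starting in the first block and ending in a block that we do not control. A private cover extends the path at the uncontrolled end. At the other end we need much less, namely a cover of the first block that misses the later blocks, and this costs no further logarithm. We arrange beforehand that the two covers are joined by paths whose lengths are all the same modulo $k$. Varying the length of the rainbow path then gives holes in every residue class.

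All this works when the degrees are $O(n/\log n)$. If we cannot pass to a large induced subgraph with such degrees, then single vertices already serve as private covers, and we obtain a pinned blockade. Section~\ref{sec:use} finds holes in these two situations, and section~\ref{sec:produce} shows that one of them occurs.

\section{Using private covers}\label{sec:use}

We start with rainbow paths. The following is essentially a result of~\cite{pure9}, and we include its short proof.

\begin{thm}\label{path}
Let $p\ge 0$ be an integer and $m>0$. Let $(B_0,\ldots,B_p)$ be an $m$-linked blockade with $|B_0|\ge m$ and $|B_i|\ge 2pm$ for $1\le i\le p$. Then there is a rainbow path of length $p$ with an end in $B_0$.
\end{thm}
\Proof
We use induction on $p$, and may assume that $p\ge1$. Fewer than $m$ vertices of $B_1$ have no neighbour in $B_0$, so at least $m$ have one. Hence we may choose $X\subseteq B_0$ minimal such that $|N(X)\cap B_i|\ge m$ for some $i\ge 1$. Since $X$ is minimal and the blockade is $m$-sparse, $|N(X)\cap B_j|<2m$ for all $j\ge1$.

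Let $B_i'=B_i\cap N(X)$, and let $B_j'=B_j\setminus N(X)$ for $j\in\{1,\ldots,p\}\setminus\{i\}$. Each of the latter sets has more than $2(p-1)m$ vertices. By induction, applied to these $p$ sets with $B_i'$ first, there is a rainbow path of length $p-1$ with an end $v\in B_i'$. No other vertex of this path has a neighbour in $X$. Adding a neighbour of $v$ in $X$ gives the required path.~\bbox

Next we turn sparse blockades into linked ones. This is the contraction-and-Ramsey argument of~\cite[section 4]{pure1}, in the case of the tree with one edge.

\begin{thm}\label{fixed}
For all integers $K,t\ge 2$ and $D\ge1$, there are integers $K'\ge 2$ and $D'\ge 1$ with the following property. Let $m>0$, and let $\mathcal B$ be an $m$-sparse blockade of length $K'$ and width at least $D'm$. Then either
\begin{itemize}
\item there are $t$ pairwise anticomplete sets, each of at least $m$ vertices; or
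\item for some $m'\ge m$, $\mathcal B$ has an $m'$-linked minor of length $K$ and width at least $Dm'$.
\end{itemize}
\end{thm}
\Proof
Choose $K'$ such that every graph on $K'$ vertices has a clique of cardinality $K$ or a stable set of cardinality $t$. Let $s=\binom{K'}{2}$ and $D'=D^{s+1}$. Choose $q\in\{0,\ldots,s\}$ as large as possible such that some contraction $\mathcal B'$ of $\mathcal B$ has width at least $D^{s+1-q}m$ and has at least $q$ anticomplete pairs of blocks. (The value $q=0$ qualifies.) Let $m'=D^{s-q}m$.

Two blocks of $\mathcal B'$ that are not anticomplete do not have anticomplete subsets of at least $m'$ vertices each, since contracting them to these subsets would allow us to increase $q$. By the choice of $K'$, either $t$ blocks of $\mathcal B'$ are pairwise anticomplete, or there are $K$ blocks no two of which are anticomplete. These give the first and second outcomes respectively.~\bbox

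Now we close rainbow paths into holes, first by means of pins.

\begin{thm}\label{usepins}
Let $k\ge1$ be an integer and $m\ge 1$. If $G$ has a pinned $m$-linked blockade of length $3k+1$ and width at least $8^{k+1}km$, then $G$ has holes of $k$ consecutive lengths.
\end{thm}
\Proof
Let the blockade be $(B_0,\ldots,B_{3k})$, and let $z_i$ be the pin of $B_i$. For $1\le j\le 3k$, choose an edge $a_jb_j$ with $a_j\in B_0$ and $b_j\in B_j$. Let $F$ be the set of ends of these edges.

\medskip\noindent
(1) {\em There is a contraction $(B_0',\ldots,B_{3k}')$ of width at least $2km$, with all blocks disjoint from $F$, such that each $B_i'$ is anticomplete to $F\setminus B_i$, and each vertex of $F\cap B_i$ is complete or anticomplete to $B_i'$.}

\medskip\noindent
From each $B_i$, delete the vertices of $F$ and the vertices with a neighbour in $F\setminus B_i$. This removes at most $6km$ vertices from each block. Partition what is left of $B_i$ according to the set of neighbours in $F\cap B_i$, and let $B_i'$ be a largest part. There are at most $2^{3k}$ parts, so $|B_i'|\ge (8^{k+1}-6)km/8^k\ge 2km$. Thus (1) holds.

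\medskip
For $1\le j\le 3k$, let $e_j\in\{0,1,2\}$ count how many of the following two statements are true: $a_j$ is anticomplete to $B_0'$; $b_j$ is anticomplete to $B_j'$. Some value $e$ is taken by $e_j$ for at least $k$ indices $j$. Let $1\le p\le k$, and apply \ref{path} to $B_0'$ and $p$ of the blocks $B_j'$ with $e_j=e$. We obtain a rainbow path $P$ of length $p$, with ends $v\in B_0'$ and $u\in B_j'$ for some $j$ with $e_j=e$.

Join $v$ to $a_j$, by an edge if they are adjacent and through $z_0$ otherwise. Likewise join $u$ to $b_j$, by an edge or through $z_j$. With $P$ and the edge $a_jb_j$ this makes a cycle of length $p+3+e$, and it is induced by (1) and the definition of pins. Since $p$ was arbitrary, \ref{usepins} follows.~\bbox

The second way to close a path uses the following structure. Let $k\ge 1$ be an integer. A {\em $k$-frame} in $G$ consists of pairwise disjoint nonempty sets $X,C_1,\ldots,C_s\subseteq V(G)$ and an integer $\ell$, such that, with $C=C_1\cup\cdots\cup C_s$:
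\begin{itemize}
\item $X$ covers $C$; and
\item for each $x\in X$ and $1\le j\le s$, there is an induced path $Q$ of $G\setminus C$ between $x$ and some vertex $y$, whose length is at least two and is $\ell$ modulo $k$, such that $y$ is complete to $C_j$ and there are no further edges between $V(Q)\setminus\{x\}$ and $C_j\cup\cdots\cup C_s$.
\end{itemize}
We call $C$ the {\em base} of the frame, and use the letters $X,C_j,C,\ell$ for any frame under discussion. Note that $|C_j|$ is at most the maximum degree of $G$.

\begin{thm}\label{close}
Suppose that $G$ has a $k$-frame. Let $P$ be an induced path of length $p\ge0$ with ends $v,u$, where $v\in C_j$ and all other vertices of $P$ lie in $C_{j+1}\cup\cdots\cup C_s$. If some $x\in X$ is adjacent to $u$ and to no other vertex of $P$, then $G$ has a hole of length $\ell+p+2$ modulo $k$.
\end{thm}
\Proof
Take $Q$ and $y$ as in the definition, for this $x$ and $j$. The only edges between $Q$ and $P$ are $xu$ and $yv$, so $V(P)\cup V(Q)$ induces a cycle. Its length is at least four, and is $\ell+p+2$ modulo $k$.~\bbox

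A blockade {\em follows} a frame if its blocks are included in the base, and $j<j'$ whenever some block meets $C_j$ and a later block meets $C_{j'}$. This property also passes to minors.

\begin{thm}\label{useframe}
Let $k\ge 1$ be an integer and $m>0$. Suppose that $G$ has an $m$-linked blockade of length $k+1$ and width at least $2km$ that follows a $k$-frame, and that each block has a private cover included in $X$. Then $G$ has a hole with length in each residue class modulo $k$.
\end{thm}
\Proof
Let the blockade be $(B_0,\ldots,B_k)$, and let $1\le p\le k$. By \ref{path} there is a rainbow path $P$ of length $p$, with ends $v\in B_0$ and $u\in B_i$ for some $i\ge1$. Choose $x$ adjacent to $u$ in the private cover of $B_i$. Then $x$ has no other neighbour in $P$. Since the blockade follows the frame, \ref{close} gives a hole of length $\ell+p+2$ modulo $k$. These lengths run through all residues as $p$ varies.~\bbox

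\section{Producing private covers}\label{sec:produce}

First we show that large degrees yield a pinned blockade.

\begin{thm}\label{getpins}
For all integers $K\ge2$ and $D\ge 1$, there exists $\eps>0$ with the following property. Let $m\ge1$, and let $G$ be a graph with $n\ge 1$ vertices and maximum degree less than $\eps n$. Then either
\begin{itemize}
\item $G$ has an induced subgraph with at least $n/2$ vertices and maximum degree less than $3Dm$; or
\item $G$ has a pinned $m$-sparse blockade of length $K$ and width at least $Dm$.
\end{itemize}
\end{thm}
\Proof
Let $\beta=1/(4KD)$, $\eps=\beta^2/(40K)$ and $M=\lceil 2Dm\rceil\le 3Dm$. Assume that the first outcome is false. Then every set of at least $n/2$ vertices contains a vertex with at least $M$ neighbours in that set. In particular $M<\eps n$.

Choose vertices $z_1,z_2,\ldots$ as follows. Let $R_i=V(G)\setminus N[\{z_1,\ldots,z_{i-1}\}]$. If $|R_i|<n/2$, stop. Otherwise choose $z_i\in R_i$ such that its set $A_i$ of neighbours in $R_i$ has at least $M$ members. The vertices $z_i$ are pairwise nonadjacent. The sets $A_i\cup\{z_i\}$ are pairwise disjoint and contain more than $n/2$ vertices in total, so $\sum_i|A_i|\ge n/4$.

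In each $A_i$, choose $\lfloor |A_i|/M\rfloor\ge |A_i|/(2M)$ disjoint subsets of cardinality $M$. Call them {\em cells}, with {\em apex} $z_i$. There are at least $n/(8M)$ cells in all. Say that a cell $F$ {\em disturbs} a different cell $F'$ if the apex of $F$ has at least $\beta^2M$ neighbours in $F'$, or there are at least $\beta^2M^2$ edges between $F$ and $F'$.

\medskip\noindent
(1) {\em There are $K$ cells none of which disturbs another.}

\medskip\noindent
By the bound on the maximum degree, each cell disturbs at most $2\eps n/(\beta^2M)$ others. So the graph on the cells in which two are adjacent if either disturbs the other has average degree at most $4\eps n/(\beta^2M)$. Since $\eps n/(\beta^2M)>1$, Tur\'an's theorem gives a stable set in this graph of cardinality at least
$$\frac{n/(8M)}{5\eps n/(\beta^2M)}=\frac{\beta^2}{40\eps}=K.$$
Thus (1) holds.

\medskip
Let $F_1,\ldots,F_K$ be as in (1). Their apexes are distinct, since two cells with the same apex disturb each other. For distinct $i,j$, fewer than $\beta M$ vertices of $F_i$ are adjacent to the apex of $F_j$, and fewer than $\beta M$ vertices of $F_i$ have at least $\beta M$ neighbours in $F_j$. Delete all these vertices, for all $i,j$. Each $F_i$ loses at most $2K\beta M\le M/2$ vertices, so at least $Dm$ remain. What remains is a blockade pinned by the apexes, and it is $m$-sparse because $\beta M<m$.~\bbox

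Next we construct a frame. Only a linear bound on anticomplete pairs is needed here. Growing a connected set until its neighbourhood is large is a familiar step, used for instance in~\cite{bbt}.

\begin{thm}\label{getframe}
Let $k\ge 1$ be an integer. Let $G$ be a graph with $n\ge2$ vertices, with maximum degree less than $n/10$ and no anticomplete pair of size at least $n/10$. Then $G$ has a $k$-frame whose base has at least $n/(10k^2)$ vertices.
\end{thm}
\Proof
Let $w=n/10$. Then $w>1$, since otherwise $G$ has no edges and any two vertices violate the hypothesis.

\medskip\noindent
(1) {\em If $Z\subseteq V(G)$ and $|Z|\ge 3w$, then some component of $G[Z]$ has more than $|Z|-w$ vertices.}

\medskip\noindent
Let $U$ be a minimal union of vertex sets of components of $G[Z]$ with $|U|\ge w$. Since $U$ is anticomplete to $Z\setminus U$, we have $|U|>|Z|-w\ge 2w$. If $U$ consisted of more than one component, it would be the union of two smaller such unions, each with fewer than $w$ vertices, which is impossible. Thus (1) holds.

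\medskip\noindent
(2) {\em There are pairwise disjoint sets $S,X_0,A,W$, and a vertex $a$ in none of them, such that
\begin{itemize}
\item $G[S]$ and $G[W\cup\{a\}]$ are connected, and $S$ covers $X_0\cup\{a\}$;
\item $|A|>w$, and both $X_0$ and $W$ cover $A$; and
\item $S\cup X_0$ is anticomplete to $W$, and $S\cup\{a\}$ is anticomplete to $A$.
\end{itemize}}

\noindent
By (1), some component of $G$ has more than $9w$ vertices. Let $S$ start as one vertex of it, and add vertices of $N(S)$ to $S$ one at a time until $|N[S]|\ge 2w$. Initially $|N[S]|<2w$, and each step increases it by less than $w$, so at the end $|N[S]|<3w$. Let $Z=V(G)\setminus N[S]$; then $|Z|>7w$. Since $S$ is anticomplete to $Z$, it follows that $|S|<w$, and so $|N(S)|>w$.

Fewer than $w$ vertices of $Z$ have no neighbour in $N(S)$. Hence we may choose $X_0\subseteq N(S)$ minimal such that $A_0=Z\cap N(X_0)$ has at least $3w$ vertices. By minimality $|A_0|<4w$, so $|Z\setminus A_0|>3w$. By (1) there is a component of $G[Z\setminus A_0]$ with vertex set $W$, where $|W|>2w$. The set $W$ is anticomplete to $S\cup X_0$.

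Some $a\in N(S)$ has a neighbour in $W$, and necessarily $a\notin X_0$. Fewer than $w$ vertices of $A_0$ are adjacent to $a$, and fewer than $w$ have no neighbour in $W$. Let $A$ consist of the other vertices of $A_0$. Then (2) holds.

\medskip
For $x\in X_0$, let $Q_x$ be a shortest path between $x$ and $a$ in $G[S\cup\{x,a\}]$. List $W\cup\{a\}$ as $y_0=a,y_1,y_2,\ldots$, in nondecreasing order of distance from $a$ in $G[W\cup\{a\}]$, and let $R_j$ be a shortest path between $a$ and $y_j$ in this graph. Every vertex of $R_j$ other than $y_j$ precedes $y_j$ in the list.

For $v\in A$, choose a neighbour $x(v)\in X_0$, and let $j(v)\ge 1$ be least such that $y_{j(v)}$ is adjacent to $v$. There are residues $\ell_1,\ell_2$ modulo $k$ and a set $C\subseteq A$ with $|C|\ge w/k^2$, such that $Q_{x(v)}$ has length $\ell_1$ and $R_{j(v)}$ has length $\ell_2$ modulo $k$ for all $v\in C$. Let $X=\{x(v):v\in C\}$ and $C_j=\{v\in C:j(v)=j\}$.

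Let $x\in X$ and $C_j\ne\emptyset$. By (2), $Q=Q_x\cup R_j$ is an induced path between $x$ and $y_j$, disjoint from $C$. Its length is at least two, and is $\ell_1+\ell_2$ modulo $k$. The vertices of $Q_x$ other than $x$ have no neighbours in $C$. The vertices of $R_j$ other than $y_j$ have no neighbours in $C_{j'}$ for $j'\ge j$. Finally, $y_j$ is complete to $C_j$ and anticomplete to $C_{j'}$ for $j'>j$. Hence $X$, the nonempty sets $C_j$ in order, and $\ell=\ell_1+\ell_2$ form a $k$-frame.~\bbox

Together with \ref{fixed} and \ref{usepins}, these two results give:

\begin{thm}\label{reduce}
For all integers $k\ge1$, $t\ge2$ and $r$, there exist $\eps_0>0$ and $D_0\ge1$ with the following property. Let $m\ge1$, and let $G$ be a graph with $n\ge4$ vertices and maximum degree less than $\eps_0n$. Suppose that $G$ has no hole of length $r$ modulo $k$, no anticomplete pair of size at least $n/20$, and no $t$ pairwise anticomplete sets of at least $m$ vertices each. Then some induced subgraph of $G$ has maximum degree less than $D_0m$ and has a $k$-frame whose base has at least $n/(20k^2)$ vertices.
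\end{thm}
\Proof
Let $K',D'$ satisfy \ref{fixed} for $K=3k+1$, $t$ and $D=8^{k+1}k$. Let $\eps_0\le 1/20$ satisfy \ref{getpins} for $K',D'$, and let $D_0=3D'$.

Suppose that $G$ has a pinned $m$-sparse blockade of length $K'$ and width at least $D'm$. The first outcome of \ref{fixed} is excluded by hypothesis. The second, with \ref{usepins}, gives a hole of length $r$ modulo $k$, a contradiction.

So by \ref{getpins} there is an induced subgraph $J$ with $|J|\ge n/2$ and maximum degree less than $D_0m$. Since $|J|/10\ge n/20$, we may apply \ref{getframe} to $J$, and the result follows.~\bbox

It remains to find private covers inside a frame. The next step is the only place where a logarithm is lost. Sorting vertices by degree in order to obtain private neighbourhoods is a well-known device; related arguments appear in the work of Pach and Tomon~\cite{pachtomon}.

\begin{thm}\label{bucket}
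Let $K,L\ge 1$ and $n\ge 2$ be integers, and $w,M>0$. Let $G$ be a graph with at most $n$ vertices and maximum degree less than $M$, with a frame whose base has at least $LK(w+M)$ vertices. Then there exist $d>0$ and a blockade of length $K$ and width at least $w$ that follows the frame, such that every vertex of every block has between $d$ and $n^{1/L}d$ neighbours in $X$.
\end{thm}
\Proof
Each vertex of $C$ has at least one and fewer than $n$ neighbours in $X$. So for some $d=n^{h/L}$ with $h\in\{0,\ldots,L-1\}$, the set $Z$ of vertices in $C$ with between $d$ and $n^{1/L}d$ neighbours in $X$ has at least $K(w+M)$ members. Take the sets $Z\cap C_1,Z\cap C_2,\ldots$ in order, adding each to the current block, and start a new block as soon as the current one has at least $w$ vertices. Since $|C_j|<M$ for all $j$, each completed block has fewer than $w+M$ vertices. Hence at least $K$ blocks are completed.~\bbox

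The choice of a maximal set in the next proof is modelled on one in the proof of~\cite[3.1]{pure1}.

\begin{thm}\label{select}
Let $K\ge2$, $d>0$ and $\tau\ge1$. Let $(B_1,\ldots,B_K)$ be a blockade, and let $X$ be a set disjoint from its blocks. Suppose that every vertex of every block has between $d$ and $\tau d$ neighbours in $X$, and that every vertex of $X$ has at most $|B_j|/(4K)$ neighbours in $B_j$, for each $j$. Then for each $i$ there is a contraction $(B_1',\ldots,B_K')$ such that
\begin{itemize}
\item $|B_i'|\ge |B_i|/(8K\tau)$, and $|B_j'|\ge|B_j|/2$ for $j\ne i$; and
\item in this contraction, $B_i'$ has a private cover included in $X$.
\end{itemize}
\end{thm}
\Proof
For $Y\subseteq X$, define
$$a(Y)=\frac{|N(Y)\cap B_i|}{|B_i|},\qquad b(Y)=\sum_{j\ne i}\frac{|N(Y)\cap B_j|}{|B_j|}.$$
Choose $Y\subseteq X$ maximal such that $b(Y)\le 1/2$ and $b(Y)\le 2K\tau\,a(Y)$. (The empty set satisfies both conditions.)

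\medskip\noindent
(1) {\em $a(Y)\ge 1/(8K\tau)$.}

\medskip\noindent
Suppose not; then $b(Y)<1/4$. For $x\in X\setminus Y$ we have $b(Y\cup\{x\})\le b(Y)+1/4\le 1/2$, and so $b(Y\cup\{x\})>2K\tau\,a(Y\cup\{x\})$ by maximality. Consequently
$$b(Y\cup\{x\})-b(Y)\ge 2K\tau\bigl(a(Y\cup\{x\})-a(Y)\bigr).$$
This also holds for $x\in Y$, when both sides are zero. Sum over all $x\in X$. The left sides add up to at most $(K-1)\tau d$, because each vertex of each block has at most $\tau d$ neighbours in $X$. Each vertex of $B_i\setminus N(Y)$ has at least $d$ neighbours in $X$, so the right sides add up to at least $2K\tau d(1-a(Y))\ge K\tau d$. This contradiction gives (1).

\medskip
Let $B_i'=B_i\cap N(Y)$, and $B_j'=B_j\setminus N(Y)$ for $j\ne i$. These sets are large enough, by (1) and since $b(Y)\le1/2$; and $Y$ is a private cover of $B_i'$.~\bbox

We are ready to prove \ref{main}, which we state again.

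\begin{thm}\label{main2}
For all integers $k,t\ge 1$ and $r$, there exists $\eps>0$ such that, for all sufficiently large $n$, every $n$-vertex graph $G$ with maximum degree less than $\eps n$ and no hole of length $r$ modulo $k$ has $t$ pairwise anticomplete sets, each of at least $\eps n/\log n$ vertices.
\end{thm}
\Proof
We use induction on $t$. The case $t=1$ is trivial, so let $t\ge2$, and let $\eps'$ satisfy the theorem for $t-1$. Let $\eps_0,D_0$ be as in \ref{reduce}, and let $K',D'$ satisfy \ref{fixed} for $K=k+1$, $t$ and $D=2k$. Define $c=4K'D'(16K')^{K'}$ and
$$\eps=\min\left(\eps_0,\ \frac{\eps'}{20},\ \frac{1}{40k^2K'(c+1)D_0}\right).$$
Let $G$ be as in the statement, and let $m=\eps n/\log n$. Since $n$ is large, $m\ge1$. Suppose that $G$ does not have $t$ pairwise anticomplete sets of at least $m$ vertices each.

\medskip\noindent
(1) {\em $G$ has no anticomplete pair of size at least $n/20$.}

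\medskip\noindent
If $(A,B)$ is such a pair, then $G[A]$ has maximum degree less than $\eps'|A|$. By the inductive hypothesis it has $t-1$ pairwise anticomplete sets, each of at least $\eps'|A|/\log|A|\ge m$ vertices. Together with $B$ they contradict our assumption. Thus (1) holds.

\medskip
Let $M=D_0m$. By (1) and \ref{reduce}, there is an induced subgraph $J$ with maximum degree less than $M$, and a $k$-frame in $J$ with $|C|\ge n/(20k^2)$.

\medskip\noindent
(2) {\em $J$ has a blockade of length $K'$ and width at least $D'M$ that follows the frame, in which every block has a private cover included in $X$.}

\medskip\noindent
Let $L=\lceil\log n\rceil$, so that $L\le 2\log n$ and $n^{1/L}\le 2$. We have
$$LK'(cM+M)\le 2K'(c+1)D_0\eps n\le \frac{n}{20k^2}.$$
So by \ref{bucket} there is a blockade of length $K'$ and width at least $cM$ following the frame, whose vertices each have between $d$ and $2d$ neighbours in $X$, for some $d>0$.

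Apply \ref{select}, with $\tau=2$, for $i=1,\ldots,K'$ in turn, each time to the contraction produced by the previous step. Each step divides the width by at most $16K'$, so the width always remains at least $4K'D'M$. As $J$ has maximum degree less than $M$, the hypotheses of \ref{select} hold at every step. A private cover remains private under later contractions, and so the final blockade satisfies (2).

\medskip
The blockade in (2) is $M$-sparse, and we apply \ref{fixed} to it with $M$ in place of $m$. Since $M\ge m$, the first outcome contradicts our assumption. So for some $m'>0$ it has an $m'$-linked minor of length $k+1$ and width at least $2km'$. By \ref{useframe}, $J$ has a hole of length $r$ modulo $k$. This is a hole of $G$, and the contradiction completes the proof of \ref{main2}.~\bbox

Lastly we prove \ref{sparsetrade}:

\begin{thm}\label{sparsetrade2}
There exists $\eps>0$ such that, for every integer $L\ge1$, every graph $G$ with $n\ge 2$ vertices, maximum degree less than $\eps n$ and no odd hole has an anticomplete pair $(A,B)$ with $|A|\ge \eps n/L$ and $|B|\ge \eps n^{1-1/L}/L$.
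\end{thm}
\Proof
Let $\eps_0,D_0$ satisfy \ref{reduce} for $k=t=2$ and $r=1$, and let $\eps=\min(\eps_0,1/(2720D_0))$. Put $m=\eps n/L$, $\tau=n^{1/L}$ and $M=D_0m$. We must find an anticomplete pair with $|A|\ge m$ and $|B|\ge m/\tau$; suppose there is none. Then $m>1$, since $G$ has two nonadjacent vertices, and hence $n\ge4$. Moreover, $G$ has no anticomplete pair of size at least $m$, and $m\le n/20$.

By \ref{reduce}, some induced subgraph $J$ has maximum degree less than $M$ and has a $2$-frame with $|C|\ge n/80\ge 34LM$. Apply \ref{bucket} in $J$ with $K=2$ and $w=16M$, and then \ref{select} with $i=2$. We obtain a blockade $(B_1',B_2')$ following the frame, with $|B_1'|\ge 8M\ge m$ and $|B_2'|\ge M/\tau\ge m/\tau$, in which $B_2'$ has a private cover included in $X$.

By our assumption there is an edge $vu$ with $v\in B_1'$ and $u\in B_2'$. Applying \ref{close} to this edge gives a hole of length $\ell+3$ modulo $2$. Applying \ref{close} to the one-vertex path $v$, which has a neighbour in $X$, gives a hole of length $\ell+2$ modulo $2$. One of these two holes is odd, a contradiction.~\bbox

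\section{Remarks}

First, when is the logarithm necessary? If $k$ is even and $r,r'$ are odd, then comparability graphs satisfy the hypotheses of \ref{residue}, so by \ref{foxthm} its bound has the right order for every $t\ge2$. Every other residue class contains even numbers, and for those classes we have no such example. It would be interesting to decide whether excluding such a class in a sparse graph always forces an anticomplete pair of linear size.

Second, a pinned blockade gave us holes of consecutive lengths, whereas a frame controls lengths only modulo $k$. We do not know whether \ref{main} remains true under the weaker hypothesis that $G$ does not have holes of $k$ consecutive lengths.

Finally, we have made no attempt to optimize $\eps$ as a function of $t$. For comparability graphs the dependence is polynomial~\cite{foxpham}, and one can ask whether the same holds for perfect graphs.

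\end{document}
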